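\documentclass{amsart}

\usepackage[mathcal]{eucal}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title[Infinite order for invariants of surface diffeomorphisms]
{Infinite order and hyperbolic volume for quantum invariants of surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Teichm\"uller space of a punctured surface, and the Kauffman bracket skein algebra of a closed surface, associate a projective matrix $L_\varphi^q$ to a pseudo-Anosov diffeomorphism $\varphi$ and a root of unity $q$. We prove that $L_\varphi^q$ has infinite order for every $\varphi$, provided that the order of $q$ is a power of a sufficiently large prime. This is the analogue, for these invariants, of the Andersen-Masbaum-Ueno conjecture at such levels. We also compute the ratios between the eigenvalues of $L_\varphi^q$ modulo that prime. Finally we show that the spectra determine the hyperbolic volume of the mapping torus, and therefore determine $\varphi$ up to finitely many conjugacy classes.
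\end{abstract}

\maketitle

Two conjectures describe how quantum topology should recognize a pseudo-Anosov diffeomorphism $\varphi$ of a surface. The first one, due to Andersen, Masbaum and Ueno \cite{AMU}, predicts that $\varphi$ has infinite order in the Witten-Reshetikhin-Turaev representations of large level. The second one is the Volume Conjecture, in the form proposed by Bonahon, Wong and Yang \cite{BWY1}. It predicts that the trace of a certain matrix associated to $\varphi$ grows exponentially with the level, at a rate given by the hyperbolic volume of the mapping torus $M_\varphi$.

The literature on both conjectures deals with special surfaces or special families of diffeomorphisms. See \cite{AMU, San, DK} for the first one, where examples on closed surfaces were only found recently by Detcherry \cite{Det}, and see \cite{BWY2, Pan} for the second one. In this article we prove a statement of the first type, for all pseudo-Anosov diffeomorphisms, about the matrices that occur in the second conjecture. The reason for their infinite order turns out to be that the volume of $M_\varphi$ is different from $0$.

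Let $S$ be a connected oriented surface of genus $g$ with $p\geq 0$ punctures, such that $d=3g+p-3$ is at least $1$. Let $\varphi\colon S\to S$ be an orientation-preserving pseudo-Anosov diffeomorphism. The complete hyperbolic metric of $M_\varphi$ provides a character $r_\varphi$ of $\pi_1(S)$ which is fixed by $\varphi$. Choose a primitive $N$--th root of unity $q$ with $N$ odd, and set
\begin{equation*}
m=N^d.
\end{equation*}
When $p\geq 1$, Bonahon and Liu \cite{BL} use $r_\varphi$ to construct an irreducible representation of dimension $m$ of the polynomial core of the quantum Teichm\"uller space. When $p=0$, the same role is played by a representation of the Kauffman bracket skein algebra \cite{BW, FKL, GJS, BWY1}. In both cases $\varphi$ carries this representation to an isomorphic one. The intertwiner is an $m\times m$ matrix $L_\varphi^q$, defined up to conjugation and up to multiplication by a scalar. We review these constructions in Sections~\ref{sect:Punctured} and \ref{sect:Closed}.

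\begin{thm}
\label{thm:Order}
For every pseudo-Anosov diffeomorphism $\varphi$ of $S$, there is a number $\ell_0$ with the following property. If the order of $q$ is a power of a prime $\ell\geq\ell_0$, then $L_\varphi^q$ has two eigenvalues whose ratio is not a root of unity. In particular, no non-zero power of $L_\varphi^q$ is a scalar matrix.
\end{thm}

Bonahon and Liu singled out the projectivized spectrum of $L_\varphi^q$ as an invariant of $\varphi$. The first ingredient in the proof of Theorem~\ref{thm:Order} is an exact relation between this spectrum and the dynamics of $\varphi$. The characters that are parabolic at the punctures form a complex manifold of dimension $2d$ near $r_\varphi$. Let $\omega_1$, \dots, $\omega_{2d}$ be the eigenvalues of the differential of the action of $\varphi$ at its fixed point $r_\varphi$. These are algebraic numbers, and their collection is invariant under inversion since the action is symplectic. Set $\tau_\varphi=\prod_i(1-\omega_i)$, which is a version of the adjoint Reidemeister torsion of $M_\varphi$.

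\begin{thm}
\label{thm:Spectrum}
Let the order $N$ of $q$ be a power of a sufficiently large prime $\ell$, and let $\mathfrak p$ be a place of $\bar\Q$ above $\ell$. If $\theta_1$, \dots, $\theta_m$ are the eigenvalues of $L_\varphi^q$, the $m^2$ numbers $(\theta_a/\theta_b)^N$ are integral at $\mathfrak p$. Counted with multiplicities, they are congruent modulo $\mathfrak p$ to the $m^2$ monomials
\begin{equation*}
\omega_1^{k_1}\omega_2^{k_2}\dots\omega_{2d}^{k_{2d}},\qquad 0\leq k_i<N.
\end{equation*}
In addition,
\begin{equation*}
\bigl(\Tr L_\varphi^q\,\Tr (L_\varphi^q)^{-1}\bigr)^N\equiv\tau_\varphi^{N-1}\not\equiv 0 \mod\mathfrak p,
\end{equation*}
so that the trace of $L_\varphi^q$ is different from $0$.
\end{thm}

Theorem~\ref{thm:Spectrum} is proved in Section~\ref{sect:Spectrum}. It enables us to consider the number
\begin{equation*}
\delta(L_\varphi^q)=\frac{\det L_\varphi^q}{(\Tr L_\varphi^q)^m},
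\end{equation*}
which depends only on the projectivized spectrum. For a matrix of finite projective order, this number is an $m$--th power in a cyclotomic field. The second ingredient is that the class of $\delta(L_\varphi^q)$ modulo $m$--th powers is governed by the element of algebraic K-theory defined by the hyperbolic metric of $M_\varphi$. This also has the following consequence.

\begin{thm}
\label{thm:Volume}
Let $\varphi$ and $\psi$ be pseudo-Anosov diffeomorphisms of $S$. Suppose that, for infinitely many primes $\ell$, there is a primitive $\ell$--th root of unity $q$ for which $L_\varphi^q$ and $L_\psi^q$ have the same projectivized spectrum. Then $\vol(M_\varphi)=\vol(M_\psi)$. For a given $\varphi$, this holds for only finitely many conjugacy classes of mapping classes $\psi$.
\end{thm}

The K-theoretic input comes from the work of Calegari, Garoufalidis and Zagier \cite{CGZ}, and our use of the action of the Galois group is modelled on their proof of Nahm's conjecture. For punctured surfaces, their cyclic quantum dilogarithm is visible in the formulas of \cite{BWY1}, and the computation of Section~\ref{sect:DetPunctured} is short. Its outcome agrees with what one expects from the comparison between the trace of $L_\varphi^q$ and the invariants of cusped 3--manifolds, which Garoufalidis and Yu study in \cite{GY1, GY2}. For closed surfaces we have no such formula. In Section~\ref{sect:DetClosed}, we instead identify the class of the skein algebra in the equivariant \'etale cohomology of the character variety, by comparing it with a Chern class of Grothendieck and Soul\'e \cite{Gro, Sou}. This Chern class is an \'etale counterpart of the $K_2$--class used by Fock and Goncharov \cite{FG}. As for Theorem~\ref{thm:Spectrum}, it is in the spirit of Murakami's congruence \cite{Mur} for the Witten-Reshetikhin-Turaev invariants, and of the congruences that define the Habiro ring of a number field \cite{GSWZ}.

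We should be clear about what is not proved here. Our methods are arithmetic and give no estimate on the modulus of the trace at $q=\mathrm e^{2\pi\mathrm i/N}$, so we do not prove the Volume Conjecture of \cite{BWY1}. The Witten-Reshetikhin-Turaev representations lie over the trivial character, whose volume is $0$, and Theorem~\ref{thm:Order} does not apply to them. Lastly, we need $N$ to be a prime power in order to know that the trace does not vanish.

\section{The intertwiner of a punctured surface}
\label{sect:Punctured}

Assume that $p\geq 1$, and let $\lambda$ be an ideal triangulation of $S$. The Chekhov-Fock algebra of $\lambda$ is defined by an antisymmetric form $\sigma$ on the lattice $\Z^\lambda$ generated by the edges. Let $\Lambda$ be the quotient of $\Z^\lambda$ by the kernel of $\sigma$. It is free of rank $2d$, and the discriminant of $\sigma$ on $\Lambda$ is a power of $2$ \cite[Prop.~5]{BL}.

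The representation of \cite[\S 9]{BL} sends to the identity the central elements $H$ and $P_j$, which correspond to generators of this kernel. It therefore factors through the algebra with basis the Weyl ordered monomials $X^v$, $v\in\Lambda$, and with product
\begin{equation*}
X^vX^w=q^{\sigma(v,w)}X^{v+w}.
\end{equation*}
For $x\in\Hom(\Lambda,\C^*)$, let $\mathcal A_x$ be the quotient of this algebra by the relations $X^{Nv}=x(v)$. It is isomorphic to the algebra of $m\times m$ matrices.

For $a\in\Z$, define a rational function $G_a$ by $G_0=1$ and $G_{a+1}(X)=(1+q^{2a+1}X)\,G_a(X)$. Consider a diagonal exchange from $\lambda$ to $\lambda'$ along an edge whose class in $\Lambda$ is $e$. The various cases of \cite[Thm.~23]{BL} for the coordinate change isomorphism $\Phi$ can be condensed into the formula
\begin{equation}
\label{eqn:Flip}
\Phi(X^v)=G_{\sigma(\iota v,e)}(X^e)\,X^{\iota v},
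\end{equation}
where $\iota\colon\Lambda'\to\Lambda$ is an isomorphism respecting the antisymmetric forms. In the notation of \cite{BL}, $\iota$ sends the new diagonal to $-e$, and adds $e$ to any other edge once for each of the two sides $\lambda_k$, $\lambda_m$ of the square that coincide with this edge. Our sign convention for $\sigma$ is the one of \cite[\S 7]{BL}, where $X_jX_i=q^2X_iX_j$ for an embedded exchange. Because $S$ is not the three-times punctured sphere, some side $v$ of the square satisfies $\sigma(v,e)\in\{\pm1,\pm2\}$.

Connect $\lambda$ to $\varphi(\lambda)$ by a sequence of $s$ diagonal exchanges, chosen so that every edge of $\lambda$ is removed at some stage. Use the maps $\iota$ to identify all the corresponding lattices with $\Lambda$. The exchanged edges give vectors $e_1$, \dots, $e_s\in\Lambda$, and $\varphi$ gives an automorphism $f$ of $\Lambda$ respecting $\sigma$. The exponential shear-bend parameters of $r_\varphi$ for the successive triangulations define $x_0$, \dots, $x_s\in\Hom(\Lambda,\C^*)$. The numbers $u_t=x_{t-1}(e_t)$ are different from $-1$ by \cite[Lemma~34]{BL}, and
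\begin{equation}
\label{eqn:Classical}
x_t(v)=x_{t-1}(v)\,(1+u_t)^{\sigma(v,e_t)},\qquad x_s\circ f=x_0.
\end{equation}

In $\mathcal A_{x_{t-1}}$, the product of the $N$ elements $1+q^jX^{e_t}$ is equal to $1+u_t$. These elements are consequently invertible, and \eqref{eqn:Flip} defines an isomorphism $\Phi_t\colon\mathcal A_{x_t}\to\mathcal A_{x_{t-1}}$. Let $f_*\colon\mathcal A_{x_0}\to\mathcal A_{x_s}$ send $X^v$ to $X^{fv}$. Then
\begin{equation*}
\alpha=\Phi_1\circ\dots\circ\Phi_s\circ f_*
\end{equation*}
is an automorphism of the matrix algebra $\mathcal A_{x_0}$. By definition, $L_\varphi^q$ is a matrix such that $\alpha$ is conjugation by $L_\varphi^q$.

By Mostow rigidity, there is a number field $K\subset\C$ containing all the $x_t(v)$. Let $\mu_m$ be the group of $m$--th roots of unity, and set $F=K(\mu_m)$. We write $\mathcal A$ for the algebra $\mathcal A_{x_0}$ taken with coefficients in $F$, and note that $\alpha$ is defined over $F$.

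Finally, set $R=\Z[\Lambda]$ and $Y=\Spec R$. For $q=1$, the formulas defining $\alpha$ give a birational transformation $\phi$ of $Y$, which fixes the point $y=x_0\in Y(K)$.

\section{The intertwiner of a closed surface}
\label{sect:Closed}

Now assume that $p=0$, so that $g\geq 2$. Let $A$ be the square root of $q$ such that $A^N=-1$, and let $\mathcal K_A$ be the Kauffman bracket skein algebra of $S$. Over $\Z[A]$, it is freely spanned by the multicurves of $S$.

The skein algebra $R=\mathcal K_{-1}$ over $\Z$ is a finitely generated commutative ring \cite{Bul}. If $Y=\Spec R$, then $Y(\C)$ is the $\SL_2(\C)$--character variety of $S$ \cite{PS}. Let $Y^\circ\subset Y_\Q$ be the open subset of irreducible characters. It is smooth and geometrically connected, of dimension $2d$. We will use the following known facts.

\begin{thm}
\label{thm:Skein}
With complex coefficients:
\begin{enumerate}
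\item there is an isomorphism $T$ from $\mathcal K_{-1}$ to the center of $\mathcal K_A$, which sends each simple closed curve $c$ to its image $T_N(c)$ under the $N$--th Chebyshev polynomial {\upshape\cite{BW, FKL}};
\item over $Y^\circ$, the algebra $\mathcal K_A$ is an Azumaya algebra of degree $m$ {\upshape\cite{GJS, KK}};
\item $\mathcal K_A$ has no zero divisors {\upshape\cite{PS}}.\qed
\end{enumerate}
\end{thm}

Since $\mathcal K_A$ is free over $\Z[A]$, the homomorphism $T$ is defined over $\Z[A]$. By faithfully flat descent, (2) holds over $\Q(q)$. The mapping class group $\Gamma$ of $S$ acts on all these objects and commutes with $T$.

The monodromy of the hyperbolic metric of $M_\varphi$ lifts to a homomorphism $\widehat r\colon\pi_1(M_\varphi)\to\SL_2(\C)$ \cite{Cul}, and we choose any such lift. After conjugation, $\widehat r$ takes its values in $\SL_2(K)$ for a number field $K\subset\C$. Its restriction to $\pi_1(S)$ defines a point $y\in Y^\circ(K)$, which is fixed by the automorphism $\phi$ of $Y$ induced by $\varphi$. Set $F=K(\mu_m)$, and let $\mathcal A$ be the fiber of $\mathcal K_A$ at $y$, with coefficients in $F$. This is a central simple algebra of degree $m$, on which $\varphi$ induces an automorphism $\alpha$. As in \cite{BWY1}, $L_\varphi^q$ is an element such that $\alpha$ is conjugation by $L_\varphi^q$.

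The notation $R$, $Y$, $\phi$, $y$, $K$, $F$, $\mathcal A$, $\alpha$ now has a meaning for every surface. The field $K$ does not depend on $q$, and we are free to enlarge it. By the Skolem-Noether theorem, $L_\varphi^q$ can be chosen in $\mathcal A$, so that its trace and its determinant belong to $F$.

\begin{lem}
\label{lem:Nondegenerate}
The eigenvalues of the differential of $\phi$ at $y$ are the $\omega_i$, and $\tau_\varphi\neq 0$.
\end{lem}

\begin{proof}
The first statement is the definition of the $\omega_i$ when $p=0$. When $p\geq1$, a point of $Y(\C)$ near $y$ defines a pleated surface, whose monodromy is parabolic at the punctures because $P_j=1$. Conversely, a character near $r_\varphi$ which is parabolic at the punctures has a unique enhancement, which depends holomorphically on the character. Its shear-bend parameters satisfy $P_j=1$, and also $H=1$ by continuity since $H^2=\prod_jP_j$. This gives a local biholomorphism, which conjugates $\phi$ to the action of $\varphi$ on characters \cite[\S\S 8--9]{BL}.

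No $\omega_i$ has modulus $1$, by a theorem of Kapovich \cite{Kap} for closed surfaces, and by its extension \cite[Thm.~C.1]{BDHP} to punctured surfaces. Therefore $\tau_\varphi\neq0$.
\end{proof}

\section{The spectrum modulo a prime}
\label{sect:Spectrum}

From now on, $N$ is a power of an odd prime $\ell$. We exclude finitely many primes so that, at every place above $\ell$:
\begin{enumerate}
\item the point $y$ is integral, and $Y$ is smooth over $\Z$ of relative dimension $2d$ at its reduction;
\item $\tau_\varphi$ is a unit;
\item when $p\geq1$, the numbers $x_t(v)$ and $1+u_t$ are units.
\end{enumerate}
Let $\mathcal O\subset F$ be the valuation ring of $\mathfrak p$, with uniformizer $\varpi$ and finite residue field $k$. Note that $q\equiv1$ and $A\equiv-1$ modulo $\varpi$.

Let $\bar y\colon R\to k$ be the reduction of $y$. Define $\bar{\mathcal B}$ as the quotient of $R\otimes k$ by the ideal generated by all elements $h^N-\bar y(h)$ with $h\in R$. In other words, this is the fiber of an iterate of the Frobenius map over $\bar y$.

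\begin{lem}
\label{lem:Frobenius}
The algebra $\bar{\mathcal B}$ has dimension $m^2$ over $k$. The map $\phi$ induces an automorphism of $\bar{\mathcal B}$ whose eigenvalues are the monomials $\nu_1^{k_1}\dots\nu_{2d}^{k_{2d}}$ with $0\leq k_i<N$, where $\nu_i\in\bar k$ is the $N$--th root of the reduction of $\omega_i$.
\end{lem}

\begin{proof}
The map $y'(h)=\bar y(h)^{1/N}$ is the image of $\bar y$ under an automorphism of $k$. Since $Y$ and $\phi$ are defined over $\Z$, it follows that $y'\in Y(k)$ is a smooth point fixed by $\phi$. If $\mathfrak m$ is its maximal ideal, the eigenvalues of $\phi$ on $\mathfrak m/\mathfrak m^2$ are the $\nu_i$.

We have $h^N-\bar y(h)=\bigl(h-y'(h)\bigr)^N$. The ideal defining $\bar{\mathcal B}$ is therefore generated by the $N$--th powers of the elements of $\mathfrak m$, and
\begin{equation*}
\bar{\mathcal B}\cong k[z_1,\dots,z_{2d}]/(z_1^N,\dots,z_{2d}^N)
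\end{equation*}
for any local coordinates $z_i$ at $y'$. After extending $k$, choose these coordinates so that $\phi$ is triangular on $\mathfrak m/\mathfrak m^2$. Its action on the graded algebra associated to the powers of $\mathfrak m$ is then triangular in the basis of monomials, with the stated diagonal entries.
\end{proof}

\begin{lem}
\label{lem:Lattice}
There is an $\mathcal O$--lattice $\mathcal B\subset\mathcal A$ which is invariant under $\alpha$, and such that $\mathcal B/\varpi\mathcal B$ with the action of $\alpha$ is isomorphic to $\bar{\mathcal B}$ with the action of $\phi$.
\end{lem}

\begin{proof}
When $p\geq1$, let $\mathcal B_t$ be the $\mathcal O$--span of the monomials $X^v$ in $\mathcal A_{x_t}$. The elements $1+q^jX^{e_t}$ are invertible in $\mathcal B_{t-1}$, because their product is the unit $1+u_t$. Therefore $\Phi_t$ sends $\mathcal B_t$ to $\mathcal B_{t-1}$. Modulo $\varpi$ we have $q=1$, so that $\mathcal B_0$ reduces to $\bar{\mathcal B}$ and $\alpha$ reduces to $\phi$. We take $\mathcal B=\mathcal B_0$.

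When $p=0$, let $\mathcal K$ be the skein algebra $\mathcal K_A$ over $\mathcal O$. Consider it as a module over $Z=R\otimes\mathcal O$ through $T$, and set $\mathcal B=\mathcal K\otimes_Z\mathcal O$ for the homomorphism $y\colon Z\to\mathcal O$. Then $\varphi$ acts on $\mathcal B$, and $\mathcal B\otimes F=\mathcal A$. Because $A\equiv-1$, we have $\mathcal K/\varpi\mathcal K=R\otimes k$. The polynomial $T_N(z)$ is congruent to $z^N$ modulo $\ell$, and simple closed curves generate $R$. The reduction of $T$ is consequently the $k$--linear map sending each $h\in R$ to $h^N$. This shows that $\mathcal B/\varpi\mathcal B=\bar{\mathcal B}$.

We claim that $\mathcal B$ has no torsion. Let $Z'$ be the local ring of $Z$ at $\bar y$, and set $\mathcal K'=\mathcal K\otimes_ZZ'$. By smoothness, the kernel of $y\colon Z'\to\mathcal O$ is generated by $2d$ elements $h_1$, \dots, $h_{2d}$. The algebra $\mathcal K'$ has no $\varpi$--torsion, since $\mathcal K$ is free over $\mathcal O$. The quotient $\mathcal K'/\varpi\mathcal K'$ is the local ring of $R\otimes k$ at $y'$, which is regular of dimension $2d$. The $T(h_i)$ form a system of parameters in this ring, as they cut out $\bar{\mathcal B}$, and therefore form a regular sequence. It follows that the first Koszul homology group of $(\varpi,h_1,\dots,h_{2d})$ with coefficients in $\mathcal K'$ is trivial. This group surjects onto the $\varpi$--torsion of $\mathcal K'/(h_1,\dots,h_{2d})\mathcal K'=\mathcal B$, which proves the claim.

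Finally, lift a basis of $\bar{\mathcal B}$ to $m^2$ elements of $\mathcal B$. They span a free submodule $\mathcal B'$ of rank $m^2$ such that $\mathcal B'\cap\varpi\mathcal B=\varpi\mathcal B'$, so that $\mathcal B/\mathcal B'$ has no torsion. Since $\mathcal A$ has dimension $m^2$, this quotient also has rank $0$. Therefore $\mathcal B=\mathcal B'$ is a lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Spectrum}]
The eigenvalues of $\alpha$ are the $m^2$ ratios $\theta_a/\theta_b$. By Lemmas~\ref{lem:Frobenius} and \ref{lem:Lattice}, they are integral and reduce to the monomials $\prod_i\nu_i^{k_i}$. Taking $N$--th powers proves the first statement. Also, because $N$ is a power of $\ell$,
\begin{equation*}
\Tr L_\varphi^q\,\Tr(L_\varphi^q)^{-1}=\Tr\alpha\equiv\prod_{i=1}^{2d}(1+\nu_i+\dots+\nu_i^{N-1})=\prod_{i=1}^{2d}(1-\nu_i)^{N-1}.
\end{equation*}
The $N$--th power of the right hand side is the reduction of $\tau_\varphi^{N-1}$.
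\end{proof}

\section{The Kummer classes of algebraic K-theory}
\label{sect:Kummer}

Let $\Qab\subset\C$ be the field generated by all roots of unity. For an invertible $m\times m$ matrix $L$ with non-zero trace, recall that $\delta(L)=\det L/(\Tr L)^m$.

\begin{lem}
\label{lem:FiniteOrder}
If $\Tr L\neq0$ and if all ratios between eigenvalues of $L$ are roots of unity, then $\delta(L)$ is an $m$--th power in $\Qab$.
\end{lem}

\begin{proof}
Rescale $L$ so that its eigenvalues are roots of unity. Then $\Tr L\in\Qab$, and $\det L$ is a root of unity, hence the $m$--th power of a root of unity.
\end{proof}

Let $K^\sharp$ be the field generated by $K$, by $\Qab$ and by the $N$--th roots of all elements of $K$. For a power $n$ of $\ell$, write $K_{(n)}=K(\mu_n)$, and let $\chi\colon\Gal(K_{(n)}/K)\to(\Z/n)^*$ be the cyclotomic character. Let $E_n$ be the group of those $w\in K_{(n)}^*/K_{(n)}^{*n}$ such that $\gamma(w)=w^{\chi(\gamma)^{-1}}$ for every $\gamma\in\Gal(K_{(n)}/K)$.

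The Bloch group $B(K)$ consists of the formal sums $\sum[z_t]$ of elements of $K$ such that $\sum z_t\wedge(1-z_t)=0$ in $\bigwedge^2K^*$, considered modulo the five term relation. Both $B(K)$ and the algebraic K-group $K_3(K)$ are finitely generated. For a primitive $n$--th root of unity $\zeta$, the cyclic quantum dilogarithm is the polynomial
\begin{equation*}
D_\zeta(z)=\prod_{j=1}^{n-1}(1-\zeta^jz)^j.
\end{equation*}

\begin{thm}[{\cite[Thms.~1.2 and 1.5, \S 2]{CGZ}}]
\label{thm:CGZ}
For all but finitely many primes $\ell$, the following holds for every power $n$ of $\ell$ and every primitive $n$--th root of unity $\zeta$.
\begin{enumerate}
\item There is an injective homomorphism $R_\zeta\colon B(K)/nB(K)\to E_n$. For $\xi=\sum[z_t]$, the class $R_\zeta(\xi)$ is equal to $\prod_tD_\zeta(z_t^{1/n})$ modulo $n$--th powers in the field obtained by adjoining to $K_{(n)}$ the $n$--th roots of the elements of $K$. This holds for any choice of the roots $z_t^{1/n}$.
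\item Soul\'e's Chern class $K_3(K)\to H^1\bigl(K,\Z/n(2)\bigr)$, followed by restriction to $K_{(n)}$ and by the Kummer isomorphism defined by $\zeta$, gives an injective homomorphism $c_\zeta\colon K_3(K)/nK_3(K)\to E_n$.\qed
\end{enumerate}
\end{thm}

We omitted from (1) the normalizing factor $D_\zeta(1)$ used in \cite{CGZ}, which is an $n$--th power when $\ell>3$.

\begin{lem}
\label{lem:Galois}
Suppose that $\ell>3$ is unramified in $K$, and that $n\geq N$ is a power of $\ell$. If $w\in E_n$ becomes an $n$--th power in $K^\sharp$, then $w=1$.
\end{lem}

\begin{proof}
The group $G=\Gal(K^\sharp/K_{(n)})$ is abelian. It embeds in the product of the Galois groups over $K_{(n)}$ of the two fields $K\Qab$ and $K_{(n)}(K^{1/N})$. Since $\ell$ is unramified, there exists $\gamma\in\Gal(K^\sharp/K)$ with $\chi(\gamma)=2$. Conjugation by $\gamma$ is the identity on the first factor and, by Kummer theory, is multiplication by $2$ on the second one. The endomorphism $(\gamma-1)(\gamma-2)$ of $G$ is therefore trivial.

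By hypothesis, the Kummer character $\kappa_w(\eta)=\eta(w^{1/n})/w^{1/n}$ is defined on $G$. We have $\kappa_{\gamma(w)}(\gamma\eta\gamma^{-1})=\kappa_w(\eta)^2$, while $\kappa_{\gamma(w)}^2=\kappa_w$ since $w\in E_n$. Therefore $\kappa_w(\gamma\eta\gamma^{-1})=\kappa_w(\eta)^4$. It follows that $\kappa_w$ is killed by $(4-1)(4-2)=6$. As its order is a power of $\ell$, it is trivial, and so is $w$.
\end{proof}

\section{The determinant for a punctured surface}
\label{sect:DetPunctured}

We return to the notation of Section~\ref{sect:Punctured}, and set $z_t=-u_t$. The $t$--th diagonal exchange sweeps out an ideal tetrahedron. Its cross-ratio for the hyperbolic metric is $z_t^{\pm1}$, with a sign which depends only on orientation conventions. These tetrahedra form a degree one ideal triangulation of $M_\varphi$. By a theorem of Neumann and Yang \cite{NY}, the sum $\sum z_t\wedge(1-z_t)$ is trivial in $\bigwedge^2\C^*$, and the Bloch-Wigner dilogarithm sends $\sum[z_t]$ to $\pm\vol(M_\varphi)$.

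The divisible group $\bar\Q^*$ is a direct factor of $\C^*$, so the first sum is already trivial over some number field. Enlarging $K$, we obtain an element
\begin{equation*}
\xi_\varphi=\sum_{t=1}^s[z_t]\in B(K).
\end{equation*}

\begin{prop}
\label{prop:DetPunctured}
For $\ell$ sufficiently large and $\zeta=q^2$, the number $\delta(L_\varphi^q)$ is equal to $R_\zeta(\xi_\varphi)^{m/N}$ modulo $m$--th powers in $K^\sharp$.
\end{prop}

\begin{proof}
Let $X^v\mapsto W^v$ be an isomorphism from the algebra $\mathcal A_1$ associated to the trivial homomorphism to the algebra of $m\times m$ matrices. Using the usual diagonal and cyclic permutation matrices, we can choose it to be defined over $\Q(q)$.

Choose $y_0\in\Hom(\Lambda,K^{\sharp*})$ with $y_0^N=x_0$, and $w_t\in K^\sharp$ with $w_t^N=1+u_t$. Define $y_t(v)=y_{t-1}(v)\,w_t^{\sigma(v,e_t)}$. Then $y_t^N=x_t$ by \eqref{eqn:Classical}, and $\rho_t(X^v)=y_t(v)\,W^v$ is an irreducible representation of $\mathcal A_{x_t}$.

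Fix $t$, and set $a=y_{t-1}(e_t)$ and $Z=aW^{e_t}$. Conjugation by $W^v$ multiplies $Z$ by $q^{2\sigma(v,e_t)}$, which is a primitive $N$--th root of unity for a suitable $v$. The eigenvalues of $Z$ are therefore the numbers $q^{2j}a$, each with multiplicity $m/N$. Define a function $\Psi$ on these eigenvalues by
\begin{equation*}
\Psi(q^{2j}a)=w_t^{\,j}\prod_{i=0}^{j-1}(1+q^{2i+1}a)^{-1}.
\end{equation*}
This expression is $N$--periodic in $j$, and $\Psi(z)/\Psi(q^2z)=(1+qz)/w_t$. For the matrix $\Psi_t=\Psi(Z)$, it follows that
\begin{equation*}
\Psi_tW^v\Psi_t^{-1}=w_t^{-\sigma(v,e_t)}\,G_{\sigma(v,e_t)}(Z)\,W^v,
\end{equation*}
which means that $\rho_{t-1}\circ\Phi_t=\Psi_t\,\rho_t\,\Psi_t^{-1}$. In addition,
\begin{equation*}
\prod_{j=0}^{N-1}\Psi(q^{2j}a)=w_t^{N(N-1)/2}\prod_{i=0}^{N-1}(1+q^{2i+1}a)^{i-(N-1)}=w_t^{-N(N-1)/2}D_\zeta(-qa).
\end{equation*}
Since $(-qa)^N=z_t$, we conclude that $\det\Psi_t$ is equal to $D_\zeta(z_t^{1/N})^{m/N}$ modulo $m$--th powers in $K^\sharp$.

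By \eqref{eqn:Classical}, $y_s(fv)=\varepsilon(v)\,y_0(v)$ for a homomorphism $\varepsilon\colon\Lambda\to\mu_N$. There is an invertible matrix $U$ over $\Q(q)$ such that $UW^vU^{-1}=\varepsilon(v)W^{fv}$. Then $\rho_s\circ f_*=U\rho_0U^{-1}$, so that we can take
\begin{equation*}
L_\varphi^q=\Psi_1\Psi_2\dots\Psi_sU.
\end{equation*}

The $W^v$ span the matrix algebra, so $\Tr(W^vU)\neq0$ for some $v$. Conjugation by $W^vU$ permutes the finite spanning set formed by the matrices $q^jW^w$, and therefore has finite order. By Lemma~\ref{lem:FiniteOrder}, $\det(W^vU)$ is an $m$--th power in $\Qab$. The same holds for $\det U$, as $\det W^v$ is a root of unity.

Finally, the trace of the above matrix $L_\varphi^q$ is a non-zero element of $K^\sharp$. Therefore $\delta(L_\varphi^q)$ is equal to $\prod_tD_\zeta(z_t^{1/N})^{m/N}$ modulo $m$--th powers, and we conclude with Theorem~\ref{thm:CGZ}(1).
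\end{proof}

\section{The determinant for a closed surface}
\label{sect:DetClosed}

We now use the notation of Section~\ref{sect:Closed}. The homomorphism $\Ad\circ\,\widehat r\colon\pi_1(M_\varphi)\to\SL_3(K)$ sends the fundamental class of the aspherical manifold $M_\varphi$ to an element of $H_3(\SL(K);\Z)$. The space $B\SL(K)^+$ is simply connected, so the Hurewicz map $K_3(K)\to H_3(\SL(K);\Z)$ is surjective. Let
\begin{equation*}
\xi_\varphi\in K_3(K)
\end{equation*}
be a preimage of this element. The Borel regulator for the inclusion $K\subset\C$ sends $\xi_\varphi$ to a universal non-zero multiple of $\vol(M_\varphi)$; see for instance \cite{BBI}. In particular, $\xi_\varphi$ has infinite order.

Our goal is to compare $\delta(L_\varphi^q)$ with the Chern class of $\xi_\varphi$. Both will be obtained by restricting to the fixed point $y$ a cohomology class of degree $2$ of the character variety, and there is very little room for such classes.

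\begin{lem}
\label{lem:Betti}
The Betti numbers of $Y^\circ(\C)$ satisfy $b_1=0$ and $b_2\leq1$.
\end{lem}

\begin{proof}
Endow $S$ with a complex structure. By \cite{Hit, Don}, $Y^\circ(\C)$ is diffeomorphic to the moduli space $\mathcal H$ of stable $\SL_2(\C)$--Higgs bundles. This space contains, as a Zariski open subset, the cotangent bundle of the moduli space $\mathcal N$ of stable rank $2$ bundles with trivial determinant. Let $e$ be the number of components of codimension $1$ in the complement. The Gysin exact sequence gives $b_1(\mathcal H)\leq b_1(\mathcal N)$ and $b_2(\mathcal H)\leq b_2(\mathcal N)+e$.

By the Riemann-Roch theorem, the stable Higgs bundles with a given underlying bundle depend on at most $3g-3$ parameters. The bundles that are not stable depend on at most $2g-2$ parameters. The complement of $T^*\mathcal N$ thus has codimension at least $g-1$. When $g\geq3$, it follows that $e=0$, while $b_1(\mathcal N)=0$ and $b_2(\mathcal N)=1$ by \cite{AB, DU}.

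When $g=2$, a component of codimension $1$ must lie over a 2--parameter family of bundles that are not stable. In Hitchin's list \cite[Prop.~3.3]{Hit} of the bundles that carry a stable Higgs field, the only such family consists of the sums $L\oplus L^{-1}$ with $L$ of degree $0$. Therefore $e\leq1$. In this case, $\mathcal N$ is the complement of a Kummer surface in $\mathbb P^3$ \cite{NR}. This surface is irreducible and has $b_3=0$, so that $b_1(\mathcal N)=b_2(\mathcal N)=0$ by duality.
\end{proof}

Fix a primitive $m$--th root of unity $\zeta$. Over $F$, it identifies $\mu_m$ and all the twists $\Z/m(j)$ with $\Z/m$, and all cohomology groups below have these coefficients. By Lemma~\ref{lem:Betti} and the comparison between \'etale and singular cohomology, we can exclude finitely many primes $\ell$ so that
\begin{equation}
\label{eqn:Cohomology}
H^1(Y^\circ_{\bar F})=0,\qquad H^2(Y^\circ_{\bar F})\cong0\text{ or }\Z/m.
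\end{equation}
We also assume that $\ell>5$. The abelianization of $\Gamma$ has order $1$ or $10$, so that $\Gamma$ then has no non-trivial homomorphism to a $\Z/m$--module.

Let $H^*_\Gamma(Y^\circ_F)$ denote equivariant \'etale cohomology \cite{Gro}. For $u\in H^2_\Gamma(Y^\circ_F)$, write $\bar u$ for its image in $H^2(Y^\circ_{\bar F})$. Let $G_F$ be the absolute Galois group of $F$. Restricting to the point $y$ and to the subgroup $\Z\subset\Gamma$ generated by $\varphi$ gives a map to
\begin{equation*}
H^2(\Z\times G_F)=H^2(G_F)\oplus H^1(G_F).
\end{equation*}
Let $\kappa(u)\in H^1(G_F)=F^*/F^{*m}$ be the second component of the image of $u$. If this image is represented by a central extension of $\Z\times G_F$, then $\kappa(u)$ is, up to a universal sign, the character of $G_F$ given by commutators with a lift of the generator of $\Z$.

\begin{lem}
\label{lem:Factor}
If $\bar u=0$, then $\kappa(u)$ is trivial.
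\end{lem}

\begin{proof}
By \eqref{eqn:Cohomology} and the Hochschild-Serre spectral sequence, $H^1(Y^\circ_F)=H^1(G_F)$, and the kernel of $H^2(Y^\circ_F)\to H^2(Y^\circ_{\bar F})$ is the image of $H^2(G_F)$. A class pulled back from $\Spec F$ has trivial $\kappa$. Subtracting such a class from $u$, we can assume that $u$ has trivial image in $H^2(Y^\circ_F)$.

Now use the spectral sequence with terms $H^i\bigl(\Gamma,H^j(Y^\circ_F)\bigr)$. The term with $i=j=1$ is $\Hom\bigl(\Gamma,H^1(G_F)\bigr)=0$. Therefore $u$ is pulled back from $H^2(\Gamma)$. Its restriction is trivial since $H^2(\Z)=0$.
\end{proof}

The Azumaya algebra $\mathcal K_A$ over $Y^\circ_F$, with its action of $\Gamma$, is an equivariant $\PGL_m$--torsor. Let $a\in H^2_\Gamma(Y^\circ_F)$ be its image under the connecting map of the exact sequence $1\to\mu_m\to\SL_m\to\PGL_m\to1$.

\begin{lem}
\label{lem:Azumaya}
The class $\bar a$ is different from $0$. Up to a universal sign in the exponent, $\kappa(a)$ is the class of $\delta(L_\varphi^q)$.
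\end{lem}

\begin{proof}
The image of $\bar a$ in the Brauer group of the function field of $Y^\circ_\C$ is the class of the generic fiber of $\mathcal K_A$. By Theorem~\ref{thm:Skein}(3), this fiber is a division algebra of degree $m>1$. Therefore $\bar a\neq0$.

The group $\Z\times G_F$ acts on the matrix algebra $\mathcal A\otimes\bar F$ by semilinear automorphisms. The restriction of $a$ is the central extension obtained by lifting these automorphisms from $\PGL_m(\bar F)$ to $\SL_m(\bar F)$. Choose $L=L_\varphi^q$ in $\mathcal A$. Then $\widetilde L=L/(\det L)^{1/m}$ is a lift of the generator of $\Z$. A lift of $\eta\in G_F$ conjugates $\widetilde L$ to
\begin{equation*}
\eta(\widetilde L)=\frac{(\det L)^{1/m}}{\eta\bigl((\det L)^{1/m}\bigr)}\,\widetilde L.
\end{equation*}
The commutator character is consequently the inverse of the Kummer character of $\det L$. Since $\Tr L\in F^*$ by Theorem~\ref{thm:Spectrum}, $\det L$ and $\delta(L)$ have the same class in $F^*/F^{*m}$.
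\end{proof}

We now construct a second class. Write $\pi=\pi_1(S)$, and let $\widetilde\Gamma$ be the group of orientation-preserving automorphisms of $\pi$, so that $\widetilde\Gamma/\pi=\Gamma$. The irreducible homomorphisms $\pi\to\SL_2$ form a principal $\PGL_2$--bundle over $Y^\circ$, on which $\widetilde\Gamma$ acts by precomposition. Its adjoint bundle $\mathcal V$ is a $\widetilde\Gamma$--equivariant vector bundle of rank $3$, and has a Chern class $c_2(\mathcal V)\in H^4_{\widetilde\Gamma}(Y^\circ_F)$ \cite{Gro}.

The subgroup $\pi$ acts trivially on $Y^\circ$. Its cohomology vanishes above degree $2$, and $H^2(\pi)=\Z/m$. The edge map of the Hochschild-Serre spectral sequence for $\pi\subset\widetilde\Gamma$ therefore is a homomorphism
\begin{equation*}
H^4_{\widetilde\Gamma}(Y^\circ_F)\to H^2_\Gamma(Y^\circ_F),
\end{equation*}
which is integration over $S$. Let $b$ be the image of $c_2(\mathcal V)$ under this map.

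\begin{lem}
\label{lem:Chern}
Up to a universal sign in the exponent, $\kappa(b)=c_\zeta(\xi_\varphi)$.
\end{lem}

\begin{proof}
The preimage in $\widetilde\Gamma$ of the subgroup generated by $\varphi$ is $\pi_1(M_\varphi)$. It acts on the fiber of $\mathcal V$ at $y$ by $\Ad\circ\,\widehat r$. The class $c_2(\mathcal V)$ therefore restricts to the Chern class $c_2(\Ad\circ\,\widehat r)\in H^4\bigl(\pi_1(M_\varphi)\times G_F\bigr)$ of this representation. Integrating over $S$ and then over the circle amounts to taking the slant product with the fundamental class of $M_\varphi$. By naturality, $\kappa(b)$ is thus the slant product of the universal class $c_2$ with the image of $\xi_\varphi$ in $H_3(\SL(K);\Z)$. This is the definition of Soul\'e's Chern class \cite{Sou}.
\end{proof}

\begin{prop}
\label{prop:DetClosed}
For $\ell$ sufficiently large, there is a non-zero element $\nu\in\Z/m$, depending only on $S$, $q$ and $\zeta$, such that $\delta(L_\varphi^q)=c_\zeta(\xi_\varphi)^\nu$ in $F^*/F^{*m}$.
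\end{prop}

\begin{proof}
The element $\xi_\varphi$ has infinite order in a finitely generated group. For $\ell$ large, this group has no $\ell$--torsion and $\xi_\varphi$ is not divisible by $\ell$. By Theorem~\ref{thm:CGZ}(2) and Lemma~\ref{lem:Chern}, $\kappa(b)$ then has order exactly $m$. By Lemma~\ref{lem:Factor}, so does $\bar b$. It follows from \eqref{eqn:Cohomology} that $\bar b$ generates $H^2(Y^\circ_{\bar F})$.

Write $\bar a=\nu'\bar b$. The coefficient $\nu'\in\Z/m$ does not involve $\varphi$, and it is non-zero by Lemma~\ref{lem:Azumaya}. Applying Lemma~\ref{lem:Factor} to $a-\nu'b$ gives $\kappa(a)=\kappa(b)^{\nu'}$. Lemmas~\ref{lem:Azumaya} and \ref{lem:Chern} now prove the statement, with $\nu=\pm\nu'$.
\end{proof}

\section{The order of the intertwiner and the volume}
\label{sect:Proofs}

We can now treat all surfaces at once. Let $\mathcal G$ denote $B(K)$ when $p\geq1$, and $K_3(K)$ when $p=0$. In both cases, we have an element $\xi_\varphi\in\mathcal G$ and a homomorphism $\mathcal G\to\mathbb R$, independent of $\varphi$, which sends $\xi_\varphi$ to $\pm\vol(M_\varphi)$.

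\begin{prop}
\label{prop:Theta}
Let the order of $q$ be a power of a sufficiently large prime $\ell$. There is a homomorphism $\Theta\colon\mathcal G\to K^{\sharp*}/(K^{\sharp*})^m$, depending only on $S$, $K$ and $q$, whose kernel is contained in $\ell\mathcal G$ and such that $\Theta(\xi_\varphi)$ is the class of $\delta(L_\varphi^q)$.
\end{prop}

\begin{proof}
When $p\geq1$, set $\Theta(\xi)=R_\zeta(\xi)^{m/N}$ as in Proposition~\ref{prop:DetPunctured}. Suppose that this is an $m$--th power in $K^\sharp$. Then $R_\zeta(\xi)$ is an $N$--th power in $K^\sharp$, since this field contains all roots of unity. By Lemma~\ref{lem:Galois} and Theorem~\ref{thm:CGZ}(1), it follows that $\xi\in N\mathcal G$.

When $p=0$, set $\Theta(\xi)=c_\zeta(\xi)^\nu$ as in Proposition~\ref{prop:DetClosed}. If this is an $m$--th power in $K^\sharp$, then $\nu\xi\in m\mathcal G$ by Lemma~\ref{lem:Galois} and Theorem~\ref{thm:CGZ}(2). Since $\mathcal G$ has no $\ell$--torsion and $\nu$ is not divisible by $m$, it follows that $\xi\in\ell\mathcal G$.
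\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Order}]
Because $\vol(M_\varphi)\neq0$, the element $\xi_\varphi$ has infinite order in the finitely generated group $\mathcal G$. It is therefore not in $\ell\mathcal G$ when $\ell$ is large. By Proposition~\ref{prop:Theta}, $\delta(L_\varphi^q)$ is not an $m$--th power in $K^\sharp$, and in particular is not an $m$--th power in $\Qab$. The trace of $L_\varphi^q$ is non-zero by Theorem~\ref{thm:Spectrum}. Lemma~\ref{lem:FiniteOrder} then provides two eigenvalues whose ratio is not a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Volume}]
Choose $K$ large enough for both $\varphi$ and $\psi$. For infinitely many $\ell$, we have $\delta(L_\varphi^q)=\delta(L_\psi^q)$, so that $\xi_\varphi-\xi_\psi\in\ell\mathcal G$ by Proposition~\ref{prop:Theta}. Since $\mathcal G$ is finitely generated, $\xi_\varphi-\xi_\psi$ is a torsion element. The two mapping tori consequently have the same volume.

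By the theorem of J\o rgensen and Thurston \cite{Th1}, only finitely many hyperbolic 3--manifolds have a given volume. Each of them admits only finitely many fibrations with fiber $S$ up to isotopy, because the Thurston norm of a hyperbolic manifold is non-degenerate \cite{Th2}. This leaves finitely many possibilities for the conjugacy class of $\psi$.
\end{proof}

\end{document}
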